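\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sign}{\mathrm{sgn}}
\newcommand{\enc}{\mathtt{Enc}}
\newcommand{\dec}{\mathtt{Dec}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{The Computational Threshold of Private Coresets\\ in the $\ell_\infty$-Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
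We determine how accurate a differentially private (DP) coreset in the $\ell_\infty$-metric can be if it must be computed in polynomial time. Assuming one-way functions, Ghazi et al.\ (FORC 2026) ruled out a $(1\pm\alpha)$ factor for $3$-means, for an unspecified constant $\alpha>0$.

Under the same assumption, we show that the threshold for weighted coresets is exactly $\alpha=4/5$ for $k$-means and $\alpha=1/2$ for $k$-median, for every constant $k\ge1$. More generally, for every power $z\ge 1$ of the distance, we find the exact trade-off between the multiplicative and the additive error. The hardness needs only one center, and the matching pure-DP algorithm runs in $d^{O(\log 2k)}n^{O(1)}$ time on $n$ points in $d\ge2$ dimensions. For the more restrictive, normalized $k$-means coresets of Ghazi et al., we rule out the whole range $\alpha\in[0,1]$ when $k=3$, and show that the threshold is exactly $\alpha=3$ for every constant $k\ge4$.
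\end{abstract}

\section{Introduction}

A \emph{coreset} of a dataset is a weighted point set on which every choice of $k$ centers has about the same clustering cost as on the data, up to a factor $1\pm\alpha$ and an additive error $\beta$ (Definition~\ref{def:coreset}). A coreset released under differential privacy (DP)~\cite{DMNS06,DKMMN06} lets anyone evaluate any number of clusterings at no further loss of privacy.

Feldman et al.~\cite{FFKN09} showed that accurate private coresets exist, by an algorithm whose running time is exponential in the dimension. Ghazi, Guzm\'an, Kamath, Knop, Kumar and Manurangsi~\cite{GGK26} proved the first computational lower bound. Their main theorem says that, if one-way functions exist, then for some constants $\alpha,\beta>0$ no polynomial-time DP algorithm computes a coreset for $3$-means in the $\ell_\infty$-metric. These constants come from the soundness gap of a PCP, so the theorem leaves room for efficient coresets that are quite accurate. The cases of $k=2$ and of $k$-median were left open. This leads to the following question.
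\begin{quote}\centering\slshape
For exactly which errors $(\alpha,\beta)$ can a private coreset\\
in the $\ell_\infty$-metric be computed in polynomial time?
\end{quote}

\subsection{Our Contributions}

We answer this question for every constant $k$. Data points and centers lie in $[-1,1]^d$, and the cost is the average $z$th power of the distance to the nearest center. Thus $z=1$ is $k$-median and $z=2$ is $k$-means. Define
\begin{equation}\label{eq:curve}
\alpha^*=\frac{3^z-1}{3^z+1},\qquad
\beta^*(\alpha)=2^{z-1}\Big(1-\alpha-\frac{1+\alpha}{3^z}\Big),
\end{equation}
so that $\beta^*(\alpha)>0$ iff $\alpha<\alpha^*$. For $k$-means, $\alpha^*=4/5$ and $\beta^*(\alpha)=(16-20\alpha)/9$. For $k$-median, $\alpha^*=1/2$ and $\beta^*(\alpha)=(2-4\alpha)/3$.

\begin{itemize}
\item \textbf{Optimal hardness with one center:} If one-way functions exist, no polynomial-time DP algorithm achieves errors $(\alpha,\beta)$ with $\beta<\beta^*(\alpha)$, even for $k=1$ (Theorem~\ref{thm:hard}). In the $\ell_\infty$-metric, this also settles the questions of~\cite{GGK26} on $k=2$ and on $k$-median.

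\item \textbf{A matching algorithm:} For every constant $k$ and all constants $\alpha\ge0$ and $\beta>\max\{0,\beta^*(\alpha)\}$, a polynomial-time $\eps$-DP algorithm achieves errors $(\alpha,\beta)$. When $\alpha>\alpha^*$, its additive error is only $\tilde O(d^{O(1)}/(\eps n))$ (Theorem~\ref{thm:alg} and Corollary~\ref{cor:alg}).

\item \textbf{Stronger hardness for normalized coresets:} The definition in~\cite{GGK26} requires the coreset to lie in $[-1,1]^d$ and have total weight one. For such $k$-means coresets, we prove hardness when $k=3$ and $\alpha+4\beta<3/2$, and when $k\ge4$ and $\alpha+4\beta<3$ (Theorem~\ref{thm:norm}). So the main theorem of~\cite{GGK26} holds for \emph{every} $\alpha\in[0,1]$ and $\beta<1/8$. For constant $k\ge4$ the threshold $\alpha=3$, or $2^z-1$ for general $z$, is exact (Corollary~\ref{cor:alg}).
\end{itemize}

\subsection{Technical Overview}

As in~\cite{UV20,GGK26}, each hard data point encodes a digital signature. An efficient private algorithm cannot output a point from which a signature can be decoded. The task is to show that all other points are of little use in a coreset.

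To this end we build two distributions over single centers. A data point is almost always at distance $2/3$ from a center of the first kind and at distance $2$ from one of the second kind. On the other hand, for \emph{any} undecodable point of $\R^d$, the second distance is essentially no larger than the first. A coreset therefore loses a factor $3^z$, whatever its weights. We exploit the fact that one $\ell_\infty$ distance computes an OR of many coordinates. On a data point, the terms of this OR are perfectly correlated under the first distribution and independent under the second.

For the algorithm, suppose we have a private set $S$, of any polynomial size, whose cost is nearly as small as that of the best $k$ centers. Moving the data to $S$ and adding a constant to the cost then loses only the factor $3^z$. To find $S$, we run gradient descent for a single center, split the data according to their subgradients, and recurse. The subgradients nearly cancel on average. So if the current centers are worse than the optimal ones, the subgradient of a point must carry information about its optimal cluster. There are only $\log k$ bits to learn, so depth $O(\log k)$ suffices. In the $\ell_\infty$-metric a subgradient can be supported on one coordinate, so each split has $d^{O(1)}$ parts.

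\subsection{Related Work}

The closest work is~\cite{GGK26}, which also gives Euclidean hardness for $\alpha=\Theta(1/d^2)$; we do not treat that metric. The use of signatures against private synthetic data is due to Dwork et al.~\cite{DNRRV09}, and its combination with PCPs to Ullman and Vadhan~\cite{UV20}. Our one-center gadget is modeled on Feldman's hardness of learning monomials agnostically~\cite{Fel06}, which builds on Feige's multi-prover system~\cite{Fei98}. For normalized coresets we use H\aa stad's three-bit test~\cite{Has01}.

On the algorithmic side, moving the data to privately chosen centers is a common way to build Euclidean private coresets and semi-coresets~\cite{KS18,GKM20,CDG26}. Adding a constant to the cost of a coreset is an idea of Feldman, Schmidt and Sohler~\cite{FSS20}. Our information argument is in the spirit of correlation rounding~\cite{BRS11,RT12}. Indyk~\cite{Ind01} used a different tree of quasi-polynomial size for $3$-approximate nearest neighbors in the $\ell_\infty$-metric.

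\section{Preliminaries}

Throughout, $z\ge1$ is a constant, $\|\cdot\|$ is the $\ell_\infty$ norm, and $\bB=[-1,1]^d$. We write $\bone$ for the all-ones vector and $\bone_i$ for the $i$th basis vector, and set $\sign(0)=1$. For a dataset $D\in\bB^n$ and a function $f$, let $f(D)=\E_{x\sim D}[f(x)]$.

\subsection{Differential Privacy}

\begin{definition}[\cite{DMNS06,DKMMN06}]
An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\mathcal A(D)\in O]\le e^\eps\Pr[\mathcal A(D')\in O]+\delta$ for every set $O$ of outputs and all $D,D'\in\bB^n$ that differ in one entry. It is \emph{$\eps$-DP} if $\delta=0$.
\end{definition}

\subsection{Coreset Estimation}

For a nonempty finite set $C$, let $\cost_C(x)=\min_{c\in C}\|x-c\|^z$. A \emph{weighted set} $\tD$ consists of finitely many points $y\in\R^d$ with weights $w_y\ge0$, and $\cost_C(\tD)=\sum_y w_y\,\cost_C(y)$.

\begin{definition}[Coreset]\label{def:coreset}
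A weighted set $\tD$ is a \emph{$(k,\alpha,\beta)$-coreset} of $D\in\bB^n$ if, for all $C\subseteq\bB$ with $1\le|C|\le k$,
\[
(1-\alpha)\,\cost_C(D)-\beta\le\cost_C(\tD)\le(1+\alpha)\,\cost_C(D)+\beta.
\]
It is \emph{normalized} if it is a dataset in $\bB$ with every entry weighted $1/|\tD|$. An algorithm is a (normalized) \emph{$(k,\alpha,\beta)$-coreset estimator} if, for some constant $\nu$, all $d$, all $n\ge(2d)^\nu$ and all $D\in\bB^n$, it outputs such a coreset with probability at least $2/3$.
\end{definition}

For $z=2$, normalized estimators are the $\ell_\infty$ estimators of~\cite{GGK26}. As there, the coreset size is unrestricted and polynomial time means $(nd)^{O(1)}$. Hardness for $k$ centers implies hardness for all larger $k$.

\subsection{Witness Reductions}

A \emph{witness} of a Boolean circuit $\Gamma$ is an input that it accepts.

\begin{definition}[Witness reduction]
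A \emph{witness reduction} to (normalized) $(k,\alpha,\beta)$-coresets consists of deterministic polynomial-time maps $\Gamma\mapsto1^d$, $\enc$ and $\dec$ as follows. Each witness $w$ of $\Gamma$ has an \emph{encoding} $\enc(\Gamma,w)\in\bB$. Call $y\in\R^d$ \emph{revealing} if $\dec(\Gamma,y)$ is a witness of $\Gamma$. We require that, whenever $D$ consists of encodings of witnesses of $\Gamma$, every (normalized) $(k,\alpha,\beta)$-coreset of $D$ contains a revealing point.
\end{definition}

The next lemma is the argument of~\cite{DNRRV09,UV20}; see Appendix~\ref{app:trace}.

\begin{lemma}\label{lem:trace}
Suppose that one-way functions exist and that there is a witness reduction to (normalized) $(k,\alpha,\beta)$-coresets. Then no polynomial-time (normalized) $(k,\alpha,\beta)$-coreset estimator is $(O(\log n),\frac1{2n})$-DP.
\end{lemma}

\subsection{Label Cover}

A \emph{Label Cover} instance consists of a distribution over edges $(v,u)\in V\times U$, label sets $\Sigma_v,\Sigma_u$, and a map $\pi_{vu}:\Sigma_v\to\Sigma_u$ for each edge. A \emph{randomized labeling} $p$ gives each $v\in V$ a distribution $p_v$ on $\Sigma_v$. Its \emph{collision value} is
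\[
\col(p)=\E_u\sum_{b\in\Sigma_u}\bar p_u(b)^2,\qquad\text{where}\quad
\bar p_u(b)=\Pr_{v|u,\ a\sim p_v}[\pi_{vu}(a)=b].
\]
We need smooth instances whose soundness comes with an efficient decoder. These follow from the techniques of Feige and Kilian~\cite{FK00} and Khot~\cite{Kho02}. Appendix~\ref{app:lc} has a full proof.

\begin{lemma}\label{lem:lc}
Fix $\mu>0$ and an integer $J\ge2$. Given a circuit $\Gamma$, one can construct in polynomial time a Label Cover instance, with label sets of constant size at least $J$, such that:
\begin{itemize}
\item (Completeness) From a witness, one can compute in polynomial time labels $a_v,b_u$ with $\pi_{vu}(a_v)=b_u$ on every edge.
\item (Smoothness) For all $v$ and distinct $a,a'\in\Sigma_v$, we have $\Pr_{u|v}[\pi_{vu}(a)=\pi_{vu}(a')]\le1/J$.
\item (Decoding) From any $p$ with $\col(p)\ge\mu$, one can compute a witness in polynomial time.
\end{itemize}
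\end{lemma}

\section{Hardness for a Single Center}

\begin{theorem}\label{thm:hard}
Let $\alpha,\beta\ge0$ be constants with $\beta<\beta^*(\alpha)$. If one-way functions exist, then no polynomial-time $(1,\alpha,\beta)$-coreset estimator is $(O(\log n),\frac1{2n})$-DP.
\end{theorem}

A coreset point need not resemble a data point, and rounding it would lose constants. We instead try to decode every one of its level sets, and compare the two distributions of centers one distance threshold at a time.

\begin{proof}
By Lemma~\ref{lem:trace}, it suffices to give a witness reduction. Let $\zeta\in(0,1/2)$ be a small constant and $m=\lceil\zeta^{-1}\ln(1/\zeta)\rceil$, so that $(1-\zeta)^m\le\zeta$. Apply Lemma~\ref{lem:lc} with $J=\lceil m^3/\zeta\rceil$ and $\mu=\zeta/m^4$. The reduction is as follows.
\begin{itemize}
\item The coordinates are the pairs $(v,a)$ with $v\in V$ and $a\in\Sigma_v$.
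\item $\enc$ computes the labels $a_v,b_u$ of the witness. It sets $x_{v,a}=1$ if $a=a_v$, and $x_{v,a}=-1/3$ otherwise.
\item For a set $B$ of coordinates, let $B_v=\{a:(v,a)\in B\}$. Let $p^B_v$ be uniform on $B_v$, or a fixed label if $B_v=\emptyset$. Given $y$, the map $\dec$ runs the decoder of Lemma~\ref{lem:lc} on $p^B$ for each of the at most $d+1$ sets $B=B(t)=\{i:|y_i+1|>t\}$, $t\ge 0$. It returns a witness if it finds one.
\end{itemize}

For a set $T$ of coordinates, let $c_T\in\bB$ equal $-1$ on $T$ and $1/3$ elsewhere. We use two distributions over $T$. In both, draw $u$, draw $v_1,\dots,v_m$ independently given $u$, and set
\[
T=\bigcup_{j\in[m]}\{(v_j,a):\pi_{v_ju}(a)\in A_j\},
\]
where $A_j\subseteq\Sigma_u$ contains each label independently with probability $\zeta$. In distribution $0$ we take $A_1=\dots=A_m$. In distribution $1$ the sets $A_j$ are independent. Subscripts on $\Pr$ and $\E$ indicate the distribution.

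The first claim says that data points tell the two distributions apart.

\begin{claim}\label{cl:honest}
Every encoding $x$ satisfies $\E_0\|x-c_T\|^z\le(2/3)^z+\zeta2^z$ and $\E_1\|x-c_T\|^z\ge(1-\zeta)2^z$.
\end{claim}
\begin{proof}
The distance is $2$ if $T$ contains a pair $(v,a_v)$, and $2/3$ otherwise. By completeness, the first case occurs iff $b_u\in\bigcup_jA_j$. This has probability $\zeta$ under distribution $0$, and $1-(1-\zeta)^m\ge1-\zeta$ under distribution $1$.
\end{proof}

The next two claims say that points which are not revealing cannot do so.

\begin{claim}\label{cl:sets}
If $\col(p^B)<\mu$, then $\Pr_1[T\cap B\ne\emptyset]\le\Pr_0[T\cap B\ne\emptyset]+3\zeta$.
\end{claim}
\begin{proof}
Let $L_j=\pi_{v_ju}(B_{v_j})$. Consider two bad events over $u,v_1,\dots,v_m$.
\begin{itemize}
\item Some $j$ has $|B_{v_j}|\ge m>|L_j|$. Apply smoothness to all pairs among $m$ fixed elements of $B_{v_j}$, and take a union bound over $j$. The probability is at most $m^3/J\le\zeta$.
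\item Some $j\ne j'$ have $|B_{v_j}|,|B_{v_{j'}}|<m$ and $L_j\cap L_{j'}\ne\emptyset$. When this holds for a given pair, independent labels from $p^B_{v_j}$ and $p^B_{v_{j'}}$ have the same projection with probability at least $1/m^2$. So it holds for that pair with probability at most $m^2\col(p^B)$, and for some pair with probability at most $m^4\mu=\zeta$.
\end{itemize}
Fix $u,v_1,\dots,v_m$ outside both events. Then $T$ meets $B$ with probability $1-(1-\zeta)^{|\bigcup_jL_j|}$ under distribution $0$, and $1-(1-\zeta)^{\sum_j|L_j|}$ under distribution $1$. If some $|L_j|\ge m$, the first number is at least $1-\zeta$. Otherwise all $|B_{v_j}|<m$, so the sets $L_j$ are disjoint and the two numbers are equal.
\end{proof}

\begin{claim}\label{cl:cheat}
If $y\in\R^d$ is not revealing, then
\[
\E_1\|y-c_T\|^z\le\E_0\|y-c_T\|^z+3\zeta\big(\|y-\bone\|^z+\|y+\bone\|^z\big).
\]
\end{claim}
\begin{proof}
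We first show that, for every $t\ge0$,
\begin{equation}\label{eq:tail}
{\Pr}_1[\|y-c_T\|>t]\le{\Pr}_0[\|y-c_T\|>t]+3\zeta.
\end{equation}
Suppose that some coordinate $(v,a)$ has $|y_{v,a}-1/3|>t$. Under distribution $0$, it lies in $T$ only if $(v,u)$ is an edge and $\pi_{vu}(a)\in A_1$, which has probability at most $\zeta$. Hence $\Pr_0[\|y-c_T\|>t]\ge1-\zeta$, and \eqref{eq:tail} holds. If there is no such coordinate, then $\|y-c_T\|>t$ iff $T\cap B(t)\ne\emptyset$. Since $y$ is not revealing, $\col(p^{B(t)})<\mu$, and \eqref{eq:tail} follows from Claim~\ref{cl:sets}.

We always have $\|y-c_T\|\le\|y\|+1=\max\{\|y-\bone\|,\|y+\bone\|\}$. Integrating \eqref{eq:tail} against $zt^{z-1}\,dt$ over $[0,\|y\|+1]$ proves the claim.
\end{proof}

Now let $D$ consist of encodings, and suppose that a $(1,\alpha,\beta)$-coreset $\tD$ of $D$ has no revealing point. Its cost at each of the centers $\pm\bone$ is at most $K:=(1+\alpha)2^z+\beta$. Also $\alpha<1$, since $\beta^*(\alpha)>0$. Therefore
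\begin{align*}
(1-\alpha)(1-\zeta)2^z-\beta
&\le\E_1\cost_{\{c_T\}}(\tD)&&\text{(Claim~\ref{cl:honest})}\\
&\le\E_0\cost_{\{c_T\}}(\tD)+6\zeta K&&\text{(Claim~\ref{cl:cheat})}\\
&\le(1+\alpha)\big((2/3)^z+\zeta2^z\big)+\beta+6\zeta K&&\text{(Claim~\ref{cl:honest})}.
\end{align*}
By \eqref{eq:curve}, this says $\beta^*(\alpha)\le\beta+O(\zeta)$, which is false for small enough $\zeta$.
\end{proof}

\section{Hardness for Normalized Coresets}

\begin{theorem}\label{thm:norm}
Let $\alpha,\beta\ge0$ be constants, and suppose that either
\begin{itemize}
\item[(a)] $k=3$ and $2^{-z}(1+\alpha)+\beta<(1+2^{-z})/2$, or
\item[(b)] $k\ge4$ and $2^{-z}(1+\alpha)+\beta<1$.
\end{itemize}
If one-way functions exist, then no polynomial-time normalized $(k,\alpha,\beta)$-coreset estimator is $(O(\log n),\frac1{2n})$-DP.
\end{theorem}

Here the weights cannot be scaled down, so it is enough to show that undecodable points are expensive. We use the four solutions of a parity constraint from H\aa stad's test as centers. Data points are at distance $1/2$ from them, while an undecodable point does no better than the origin, which is at distance $1$.

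\begin{proof}
We again give a witness reduction. Let $\zeta\in(0,1/2)$ be a small constant. Apply Lemma~\ref{lem:lc} with $\mu=\zeta^6$ and with $J$ such that $2^{1-J}\le\zeta$.

For each $u$, create one coordinate for each pair $\{f,-f\}$ of functions $f:\Sigma_u\to\{\pm1\}$. Let $e_{u,f}$ and $e_{u,-f}=-e_{u,f}$ be the two signed basis vectors of this coordinate. In the same way, create two separate blocks of coordinates for each $v$, with signed basis vectors $e'_{v,g}$ and $e''_{v,g}$ for $g:\Sigma_v\to\{\pm1\}$. A witness with labels $a_v,b_u$ is encoded as the point $x\in\{\pm1/2\}^d$ with
\[
\ip{x,e_{u,f}}=f(b_u)/2,\qquad\ip{x,e'_{v,g}}=\ip{x,e''_{v,g}}=g(a_v)/2.
\]

To decode $y$, let $y^t$ have coordinates $\sign(y_i)$ if $|y_i|>t$, and $0$ otherwise. For each of the at most $d+1$ vectors $y^t$ with $t\ge0$, define the odd functions
\[
F_u(f)=\ip{y^t,e_{u,f}},\qquad G_v(g)=\ip{y^t,e'_{v,g}},\qquad H_v(g)=\ip{y^t,e''_{v,g}}.
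\]
Their Fourier coefficients vanish at $\emptyset$ and have sum of squares at most one. Let $p_v$ pick $S\subseteq\Sigma_v$ with probability $\hat G_v(S)^2$ and output a uniform element of $S$; any remaining probability goes to a fixed label. The map $\dec$ runs the decoder of Lemma~\ref{lem:lc} on each such $p$.

To define the centers, draw an edge $(v,u)$ and uniform functions $f,g$. Obtain $h$ from $g\cdot(f\circ\pi_{vu})$ by flipping each value independently with probability $\zeta$. Put $(e_1,e_2,e_3)=(e_{u,f},e'_{v,g},e''_{v,h})$, draw a uniform sign $\sigma$, and let
\begin{align*}
C_4&=\{s_1e_1+s_2e_2+s_3e_3: s\in\{\pm1\}^3,\ s_1s_2s_3=1\},\\
C_3&=\{\sigma e_1\}\cup\{c\in C_4:\ip{c,e_1}=-\sigma\}.
\end{align*}
For an encoding $x$, the signs $s_j=2\ip{x,e_j}$ have product one with probability $1-\zeta$. In that case $x$ is at distance $1/2$ from both $C_3$ and $C_4$. Hence
\begin{equation}\label{eq:honest}
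\E\,\cost_{C_3}(x),\ \E\,\cost_{C_4}(x)\le2^{-z}+\zeta2^z.
\end{equation}

Now fix $y\in\bB$ that is not revealing. Let $r_j=\ip{y,e_j}$ and $\omega=\sign(r_1r_2r_3)\min_j|r_j|$.

\begin{claim}\label{cl:bias}
$\E[\omega]\le\zeta$.
\end{claim}
\begin{proof}
Since $\omega=\int_0^1\prod_j\ip{y^t,e_j}\,dt$, it suffices to bound $\Phi=\E[F_u(f)G_v(g)H_v(h)]$ for each $t$. We follow~\cite{Has01}. Let $S'$ be the set of labels with an odd number of $\pi_{vu}$-preimages in $S$. The Fourier expansion gives
\[
\Phi=\E_{(v,u)}\sum_{S\ne\emptyset}\hat F_u(S')\hat G_v(S)\hat H_v(S)(1-2\zeta)^{|S|}.
\]
By Cauchy--Schwarz and $(1-2\zeta)^{2|S|}\le1/(4\zeta|S|)$,
\[
4\zeta\Phi^2\le\E_{(v,u)}\sum_{S\ne\emptyset}\hat F_u(S')^2\hat G_v(S)^2/|S|.
\]
Draw $a\sim p_v$, and draw $b\in\Sigma_u$ from $F_u$ by the same rule. Every element of $S'$ has a preimage in $S$, so the right side is at most
$\Pr[\pi_{vu}(a)=b]\le\E_u\max_b\bar p_u(b)\le\sqrt{\col(p)}<\zeta^3$. Thus $\Phi\le\zeta$.
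\end{proof}

\begin{claim}\label{cl:far}
$\E\,\cost_{C_4}(y)\ge(1-\zeta)^z$ and $\E\,\cost_{C_3}(y)\ge\frac12(1-\zeta)^z+\frac12(1-\zeta)2^{-z}$.
\end{claim}
\begin{proof}
The distance from $y$ to $\sum_js_je_j$ is at least $1-\min_js_jr_j$. If $s_1s_2s_3=1$, then $\min_js_jr_j\le\omega$. Indeed, this is clear when $r_1r_2r_3\ge0$, and otherwise some $s_jr_j$ is negative. So $\cost_{C_4}(y)\ge(1-\omega)^z$. Moreover, $\E(1-\omega)^z\ge(1-\zeta)^z$ by Jensen's inequality and Claim~\ref{cl:bias}.

Given $e_1,e_2,e_3$, at least one choice of $\sigma$ has $\sigma r_1\le0$. For this choice $\|y-\sigma e_1\|\ge1+|r_1|\ge1-\omega$, so $\cost_{C_3}(y)\ge(1-\omega)^z$. For the other choice we use the bound $\cost_{C_3}(y)\ge2^{-z}$. If $\|y\|\le1/2$, this bound always holds, as every center has norm one. Otherwise, fix $i$ with $|y_i|>1/2$. The bound holds unless some $e_j$ equals $\pm\bone_i$. Each of $f,g,h$ is uniform given the edge, so this happens with probability at most $2^{1-J}\le\zeta$.
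\end{proof}

Suppose that a normalized coreset of a dataset of encodings has no revealing point. Average Claim~\ref{cl:far} over it and compare with \eqref{eq:honest}. This shows that $2^{-z}(1+\alpha)+\beta+O(\zeta)$ is at least $(1+2^{-z})/2$ if $k=3$, and at least $1$ if $k\ge4$. For small $\zeta$ this is a contradiction, so Lemma~\ref{lem:trace} applies.
\end{proof}

\section{A Matching Algorithm}

In this section $n\ge2$, hidden constants may depend on $z$ and on the constant accuracy parameters, and arithmetic is exact.

\begin{theorem}\label{thm:alg}
Let $\eta\in(0,1]$ be a constant. For all $k$ and $\eps\in(0,1]$, there is an $\eps$-DP algorithm running in $(2d)^{O(\log2k)}n^{O(1)}$ time that outputs a weighted set $\tD$ and a dataset $\tD_0$ in $\bB$ with the following property. With probability at least $0.9$, every $C\subseteq\bB$ with $1\le|C|\le k$ satisfies
\begin{align*}
\cost_C(D)-\xi\le\cost_C(\tD)&\le(1+\eta)3^z\,\cost_C(D)+\xi,\\
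\cost_C(\tD_0)&\le(1+\eta)2^z\,\cost_C(D)+\xi,
\end{align*}
where $\xi=(2d)^{O(\log2k)}(\log n)^{O(1)}/(\eps n)$.
\end{theorem}

The algorithm sees the data only through \emph{queries}. A query is a function $f:\bB\to[-1,1]$, and its answer is within a known tolerance $\tau>0$ of $f(D)$. We will supply the answers by the Laplace mechanism. The main step is to compete with the best $k$ centers inside one cube.

\begin{lemma}\label{lem:cube}
For every constant $\theta\in(0,1]$ there is $\Lambda=(2d)^{O(\log2k)}$ with the following property. Let $P\subseteq\bB$ be a given set that lies in a given $\ell_\infty$-ball of radius $\rho\in(0,2]$. With at most $\Lambda$ queries, one can find a set $S$ of at most $\Lambda$ points such that, for every set $C$ of at most $k$ centers,
\[
\E_{x\sim D}\big[1_P(x)\,(\cost_S(x)-\cost_C(x))\big]\le4\theta\rho^z\Pr_{x\sim D}[x\in P]+\Lambda\tau.
\]
The computation takes time $\Lambda$. Evaluating a query at a point takes time $\Lambda$ and one membership test in $P$.
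\end{lemma}

\begin{proof}
After translating and rescaling, we may take the ball to be $\bB$. Clipping coordinates to $[-1,1]$ only brings a center closer to $P$, so we may also assume $C\subseteq\bB$.

Let $G=z2^{z-1}$. For $x,s\in\bB$, let $i$ be the first coordinate with $|s_i-x_i|=\|s-x\|$. The convex function $s\mapsto\|s-x\|^z$ has the subgradient $z\|s-x\|^{z-1}\sign(s_i-x_i)\bone_i$. Round its length down to a multiple of $\theta$, and call the result $g(x,s)$. This vector takes $O(d)$ values, has $\ell_1$ norm at most $G$, and satisfies
\begin{equation}\label{eq:subgrad}
\|x-s\|^z-\|x-c\|^z\le\ip{g(x,s),s-c}+2\theta\qquad\text{for all }c\in\bB.
\end{equation}

Set $T=\lceil dG^2/\theta^2\rceil$ and $H=\lceil8G^2\ln(2k)/\theta^2\rceil$. We build a tree of depth $H$ in which every node carries a function $w:\bB\to[0,1]$. The root carries $1_P$. At a node of depth less than $H$ with function $w$, do the following.
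\begin{itemize}
\item Query $w$, replace a negative answer by zero, and add $(d+1)\tau$. The result $\hat w$ satisfies $w(D)+d\tau\le\hat w\le w(D)+3d\tau$.
\item Let $s_1=0$ and $\kappa=\theta/(G^2\hat w)$. For $t=1,\dots,T$, use $d$ queries to estimate $\bar g_t=\E_{x\sim D}[w(x)g(x,s_t)]$ by a vector $\hat g_t$ with $\|\hat g_t-\bar g_t\|_1\le Gd\tau$. Let $s_{t+1}$ be $s_t-\kappa\hat g_t$ clipped to $\bB$.
\item Add $s_1,\dots,s_T$ to $S$.
\item For each $t\in[T]$ and each possible value $g$, create a child $(t,g)$. Its function equals $w(x)/T$ if $g(x,s_t)=g$, and zero otherwise.
\end{itemize}
Each node has $O(d^2)$ children, so the tree has $W=(2d)^{O(\log2k)}$ nodes. This gives the resource bounds.

At each internal node we apply the usual regret bound~\cite{Zin03}. We have $\|\hat g_t\|_2\le G\hat w$, and so for all $c\in\bB$,
\[
\|s_{t+1}-c\|_2^2\le\|s_t-c\|_2^2-2\kappa\ip{\hat g_t,s_t-c}+(\kappa G\hat w)^2.
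\]
Summing over $t$ gives $\frac1T\sum_t\ip{\hat g_t,s_t-c}\le\frac d{2\kappa T}+\frac\kappa2(G\hat w)^2\le\theta\hat w$. Therefore
\begin{equation}\label{eq:regret}
\frac1T\sum_{t}\ip{\bar g_t,s_t-c}\le\theta\,w(D)+5Gd\tau\qquad\text{for all }c\in\bB.
\end{equation}

Now fix all answers, and hence the tree. We may assume $q:=\Pr_{x\sim D}[x\in P]>0$. Draw $X$ from $D$ conditioned on $P$, and let $Y\in C$ be its nearest center. Define a random path $N_0,\dots,N_H$ from the root: at each node, choose $t\in[T]$ uniformly and move to the child $(t,g(X,s_t))$. Given $X=x$, the path visits a node with function $w$ with probability $w(x)$.

A node determines its ancestors, so the chain rule for mutual information gives
\[
\sum_{\ell<H}I(Y;N_{\ell+1}\mid N_\ell)=I(Y;N_H)\le\ln k.
\]
Fix $\ell$ with $I(Y;N_{\ell+1}\mid N_\ell)\le\theta^2/(8G^2)$. Let $Y'$ be a fresh sample from the law of $Y$ given $N_\ell$. By Pinsker's inequality, $(N_{\ell+1},Y)$ and $(N_{\ell+1},Y')$ are within total variation distance $\theta/(4G)$.

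The node $N_{\ell+1}$ determines the point $s=s_t\in S$ and the vector $g=g(X,s)$ used in the step from $N_\ell$. Since $|\ip{g,s-c}|\le2G$ for all $c\in\bB$, we get
\begin{align*}
\E[\cost_S(X)-\cost_C(X)]
&\le\E\ip{g,s-Y}+2\theta&&\text{by \eqref{eq:subgrad}}\\
&\le\E\ip{g,s-Y'}+3\theta\\
&\le4\theta+5WGd\tau/q.
\end{align*}
The last step sums \eqref{eq:regret} over the nodes of depth $\ell$, using that $Y'$ is independent of $(X,t)$ given $N_\ell$. Multiplying by $q\rho^z$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The algorithm below makes at most $Q=(2d)^{O(\log2k)}(\log n)^{O(1)}$ queries, whatever the answers and $\tau$ are. We answer each with independent Laplace noise of scale $2Q/(\eps n)$, which is $\eps$-DP by composition~\cite{DMNS06}. With probability at least $0.9$, all errors are at most $\tau=2Q\ln(10Q)/(\eps n)$. We assume this from now on, and write $O(\xi)$ for any error of the form stated in the theorem.

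Let $\opt$ be the least cost of $k$ centers on $D$. We first turn Lemma~\ref{lem:cube} into a multiplicative guarantee, using rings as in~\cite{Che09} and greedy selection as in~\cite{HT16}.

\begin{claim}\label{cl:bicriteria}
We can find $S\subseteq\bB$ of size $(2d)^{O(\log2k)}(\log n)^{O(1)}$ with $\cost_S(D)\le(1+\eta)\opt+O(\xi)$.
\end{claim}
\begin{proof}
Let $\theta=\eta/8^{z+1}$. We alternate two steps.

\emph{Refine.} We are given $A\subseteq\bB$ of size $O(k\log n)$. For $x\in\bB$, let $a(x)$ be its nearest point in $A$, with ties broken in a fixed way. Let $\rho(x)$ be the least element of $\{2,1,\frac12,\dots,2^{-\lceil\log_2n\rceil}\}$ that is at least $\|x-a(x)\|$. Then $\rho(x)^z\le2^z\cost_A(x)+1/n$. Partition $\bB$ according to $(a(x),\rho(x))$ and apply Lemma~\ref{lem:cube} to each part. The union $S$ of the outputs, clipped to $\bB$, satisfies
\begin{equation}\label{eq:refine}
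\cost_S(D)\le\opt+2^{z+2}\theta\,\cost_A(D)+O(\xi).
\end{equation}

\emph{Prune.} Start from $A'=\{0\}$. In each of $\lceil k\ln n\rceil$ rounds, estimate $\cost_{A'\cup\{s\}}(D)$ for all $s\in S$ and add the point with the least estimate.

To analyze pruning, replace each optimal center $c$ by its nearest point $c'\in S$, obtaining a set $C'$. Since $\|x-c'\|\le2\|x-c\|+\min_{s\in S}\|x-s\|$, we have
\[
\cost_{C'}(D)\le2^{z-1}\big(2^z\opt+\cost_S(D)\big).
\]
The gain from adding all of $C'$ to $A'$ is at most the sum of the gains from adding its points singly. So one round takes the excess $e=\cost_{A'}(D)-\cost_{C'}(D)$ to at most $(1-1/k)e+O(\tau)$. Initially $e\le1$, so in the end $e\le1/n+O(k\tau)$. Together with \eqref{eq:refine}, this gives
\[
\cost_{A'}(D)\le4^z\opt+\tfrac12\cost_A(D)+O(\xi).
\]

Start from $A=\{0\}$, and replace $A$ by $A'$ a total of $\lceil\log_2n\rceil$ times. Then $\cost_A(D)\le2\cdot4^z\opt+O(\xi)$. By \eqref{eq:refine}, one more refinement proves the claim.
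\end{proof}

Let $D'$ be $D$ with every point moved to its nearest point of $S$. For each $s\in S$, query the fraction of points moved to $s$, and clip the answer $\hat q_s$ to $[0,1]$. Let $\tD_0$ contain $\lfloor n\hat q_s\rfloor+1$ copies of $s$. Each multiplicity is within $n\tau+1$ of that in $D'$, so $|\cost_C(\tD_0)-\cost_C(D')|=O(\xi)$ for all $C\subseteq\bB$.

Fix $C$, and write $f=\cost_C(D)$, $f'=\cost_C(D')$ and $r=\cost_S(D)$. By Claim~\ref{cl:bicriteria}, $r\le(1+\eta)f+O(\xi)$. For $a,b\ge0$, convexity bounds $(a+b)^z$ both by $2^{z-1}(a^z+b^z)$ and by $(3/2)^{z-1}a^z+3^{z-1}b^z$. The triangle inequality thus gives
\begin{gather*}
f'\le2^{z-1}(f+r)\le(1+\eta)2^zf+O(\xi),\\
f\le(3/2)^{z-1}f'+3^{z-1}r\le3^{z-1}(f+2r)\le(1+\eta)3^zf+O(\xi).
\end{gather*}
The first line is the guarantee for $\tD_0$. By the second, it remains to realize $(3/2)^{z-1}f'+3^{z-1}r$ as the cost of a weighted set.

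For $0\le\Delta=O(1)$, the point $n\bone_1$ with weight $\Delta/n^z$ has cost $\Delta\pm O(1/n)$ for every $C\subseteq\bB$. We call this point an \emph{offset} $\Delta$. Use one more query to get an estimate $\hat r\in[0,2^z]$ of $r$. Let $\tD$ consist of $\tD_0$, with its weights multiplied by $(3/2)^{z-1}$, and an offset $3^{z-1}\hat r$.
\end{proof}

\begin{corollary}\label{cor:alg}
Let $k\ge1$, $\eps>0$, $\alpha\ge0$ and $\beta>0$ be constants.
\begin{itemize}
\item[(a)] If $\beta>\beta^*(\alpha)$, there is a polynomial-time $\eps$-DP $(k,\alpha,\beta)$-coreset estimator. If $\alpha>\alpha^*$, its additive error is $O(\xi)$.
\item[(b)] If $\alpha\ge2^z-1$, there is a polynomial-time $\eps$-DP normalized $(k,\alpha,\beta)$-coreset estimator.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume $\eps\le1$. For constant $k$, the error $\xi$ is below any given positive constant once $n\ge(2d)^\nu$ for a large constant $\nu$.

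For (a), multiply the weights of $\tD$ by $\lambda=(1+\alpha)/((1+\eta)3^z)$, and add an offset $\Delta=\max\{0,2^{z-1}(1-\alpha-\lambda)\}$. Let $f=\cost_C(D)\le2^z$. Up to $O(\xi)$, the new cost is at most $(1+\alpha)f+\Delta$ and at least $\lambda f+\Delta\ge(1-\alpha)f-\Delta$. As $\eta\to0$, we have $\Delta\to\max\{0,\beta^*(\alpha)\}<\beta$. If $\alpha>\alpha^*$, then $\Delta=0$ for small $\eta$.

For (b), output $\tD_0$. Its cost is at most $2^zf+4^z\eta+\xi$, which suffices for small $\eta$. The lower inequality in Definition~\ref{def:coreset} is vacuous, since $\alpha\ge1$.
\end{proof}

\section{Conclusion and Open Questions}

Assuming one-way functions, the line $\beta=\beta^*(\alpha)$ separates the tractable from the intractable errors for private $\ell_\infty$-coresets, for all constants $k$ and $z$.

Two questions remain. First, for $k=d^{O(1)}$ our algorithm needs quasi-polynomial time and dataset size. We do not know whether the factor $3^z$ can be approached with a polynomial dependence on both $k$ and $d$. Second, we have not determined the threshold for \emph{normalized} coresets when $k\le3$. For $k$-means, our results place it in $[3/2,3]$ for $k=3$, and in $[4/5,3]$ for $k\le2$.

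\appendix

\section{Hardness from Witness Reductions}\label{app:trace}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
One-way functions yield a signature scheme that is unforgeable under chosen-message attack~\cite{Rom90}. That is, a polynomial-time adversary with the verification key and a signing oracle signs a new message with only negligible probability.

Generate keys with security parameter $\lambda$, and let $\Gamma$ accept the valid pairs of a $\lambda$-bit message and a signature. The dimension $d$ is at most polynomial in $\lambda$. Suppose that an estimator as in the lemma exists, and fix a polynomial $n=n(\lambda)\ge\max\{\lambda,(2d)^\nu\}$. Let the $i$th entry of $D$ be $\enc(\Gamma,(i,\sigma_i))$, where $\sigma_i$ is a signature of the message $i\in[n]$. Let $D^{(i)}$ be $D$ with the $i$th entry replaced by a copy of another entry.

Let $\mathcal B$ run the estimator, apply $\dec$ to each output point, and return the message of the first valid pair it finds. By the witness reduction, $\mathcal B(D)$ returns a message with probability at least $2/3$. By unforgeability, it returns a message outside $[n]$ with negligible probability. The probability that $\mathcal B(D^{(i)})=i$ for a uniform $i$ is also negligible, because $D^{(i)}$ can be built without a signature of $i$.

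For fixed keys, $\mathcal B$ is a post-processing of the estimator. Applying DP for each fixed choice of keys and signatures, and then averaging, gives
\[
\frac23-o(1)\le\sum_{i\in[n]}\Pr[\mathcal B(D)=i]\le n^{O(1)}\sum_{i\in[n]}\Pr[\mathcal B(D^{(i)})=i]+\frac12=\frac12+o(1),
\]
a contradiction.
\end{proof}

\section{Label Cover with Efficient Decoding}\label{app:lc}

\subsection{Background}

We use the PCP theorem~\cite{AS98,ALMSS98} under Levin reductions, as do~\cite{UV20} and~\cite[Appendix A]{GGK26}. It provides a constant $\gamma\in(0,1)$ and three deterministic polynomial-time maps. The first takes a circuit $\Gamma$ to a 3CNF formula $\varphi$. The second takes a witness of $\Gamma$ to a satisfying assignment of $\varphi$. The third takes any assignment that violates less than a $\gamma$ fraction of the clauses to a witness of $\Gamma$. We may assume that every clause has three distinct variables: delete tautologies and pad short clauses with dummy variables in all sign patterns, which loses a factor of at most $4$ in $\gamma$.

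\subsection{The Construction and Its Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:lc}]
Choose constants $M$ and then $R>M$ such that
\begin{equation}\label{eq:param}
(1-\gamma/3)^M+M2^M/\sqrt{R-M}<\mu.
\end{equation}
An edge is drawn as follows.
\begin{itemize}
\item The vertex $v$ is a $J\times R$ array of independent uniform clauses of $\varphi$. A label of $v$ gives each entry one of its seven satisfying assignments. No consistency between entries is required.
\item Choose a uniform row $j$ and a uniform sequence of distinct columns $i_1,\dots,i_M$. For each $\ell$, choose a uniform variable $\chi_\ell$ of the clause in position $(j,i_\ell)$. The vertex $u$ consists of $j$, all rows of $v$ other than row $j$, and the list $(i_1,\chi_1),\dots,(i_M,\chi_M)$.
\item A label of $u$ consists of satisfying assignments for the entries of these other rows, and $M$ bits. The map $\pi_{vu}$ copies the assignments in the other rows. Its $\ell$th bit is the value given to $\chi_\ell$ in position $(j,i_\ell)$.
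\end{itemize}
The instance has polynomial size, and its label sets have constant size at least $7^{J-1}\ge J$. Completeness follows by restricting a satisfying assignment of $\varphi$. Two distinct labels of $v$ differ in some row, and their projections can agree only if $j$ is that row. This gives smoothness.

For decoding, draw an edge and then $a\sim p_v$. Let $u_\ell$ be $u$ with its list cut after $\ell$ pairs, and let $Z_\ell$ be the first $\ell$ of the $M$ bits of $\pi_{vu}(a)$. Define
\[
q_\ell=\E_{u_\ell}\sum_{b\in\{0,1\}^\ell}\Pr[Z_\ell=b\mid u_\ell]^2,
\]
so that $q_0=1$ and $\col(p)\le q_M$. For each $\ell<M$, each value of $u_\ell$, each $b\in\{0,1\}^\ell$ and each column $i$ not used in $u_\ell$, put
\[
f_\sigma(\chi)=\Pr[Z_{\ell+1}=(b,\sigma)\mid u_\ell,\ i_{\ell+1}=i,\ \chi_{\ell+1}=\chi],\qquad\sigma\in\{0,1\}.
\]
Let $\psi$ assign to each variable $\chi$ a bit $\sigma$ that maximizes $f_\sigma(\chi)$. The decoder computes all of these polynomially many assignments. If one of them violates less than a $\gamma$ fraction of the clauses, it yields a witness. We show that otherwise $\col(p)<\mu$.

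Condition on $u_\ell$ and fix $b$. Let $\mathcal E$ be the event $Z_\ell=b$, and let $P$ be its probability. The clauses $K_i$ in the unused columns $i$ of row $j$ are independent and uniform. Put $h_i=\Pr[\mathcal E\mid K_i]$ and $e_i^2=\E(h_i-P)^2$. The variables $h_i-P$ are the projections of the indicator of $\mathcal E$ onto mutually orthogonal subspaces. Hence $\sum_ie_i^2\le1$, and the average of $e_i$ over the unused columns is at most $1/\sqrt{R-M}$.

Now condition also on $i_{\ell+1}=i$, which does not change the law of $(v,a)$, and write $\chi=\chi_{\ell+1}$. We have $f_0(\chi)+f_1(\chi)=\E[h_i\mid\chi]$, so $\E|f_0+f_1-P|\le e_i$. If $\psi$ violates $K_i$, then $\psi$ disagrees on at least one variable with the assignment that $a$ gives to $K_i$. Since $\psi$ violates at least a $\gamma$ fraction of the clauses,
\[
\E\min\{f_0,f_1\}\ge\tfrac13\,\E\big[h_i\cdot1_{\psi\text{ violates }K_i}\big]\ge\tfrac13(\gamma P-e_i).
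\]
It follows that
\[
\E[f_0^2+f_1^2]\le\E\big[(f_0+f_1)\max\{f_0,f_1\}\big]
\le P\big(P-\E\min\{f_0,f_1\}\big)+e_i
\le(1-\gamma/3)P^2+2e_i.
\]
Average over $i$, sum over the at most $2^{M-1}$ values of $b$, and average over $u_\ell$. This gives
\[
q_{\ell+1}\le(1-\gamma/3)q_\ell+2^M/\sqrt{R-M}.
\]
By \eqref{eq:param}, $\col(p)\le q_M<\mu$.
\end{proof}

\end{document}
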